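\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newenvironment{proofclaim}
  {\par\noindent{Proof of Claim.}\enspace\ignorespaces}
  {\hfill$\clubsuit$\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zcl}[1]{\overline{#1}}
\DeclareMathOperator{\diag}{diag}

\title{Algebraic Closure of 1-VASS Matrix Sets by Descending Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
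Ait El Manssour, Naraghi, Shirmohammadi, and Worrell proved that one can compute the Zariski closure of the image of a one-counter language under a morphism into rational matrices. Their reduction to the known case of regular languages rests on a factorization-forest theorem for matrix monoids. We give a short reduction that needs no structure theory of matrices. Two applications of Hilbert's basis theorem show that an explicit sublanguage of the Dyck language, described by a finite automaton with three tracks, has the same closure as the whole language. A fixed-point test tells the algorithm when it has found this sublanguage.
\end{abstract}

\section{Introduction}

\subsection{Context}
Membership in a finitely generated monoid of rational matrices is undecidable~\cite{Paterson70}, yet the polynomial equations that hold throughout such a monoid can be computed. This was shown for groups by Derksen, Jeandel, and Koiran~\cite{DJK05} and for monoids by Hrushovski, Ouaknine, Pouly, and Worrell~\cite{HOPW}. It follows that the Zariski closure of $\varphi(L)$ is computable for every regular language $L\subseteq\Sigma^*$ and morphism $\varphi:\Sigma^*\to M_d(\Q)$, and hence that all polynomial invariants of an affine program are computable. Programs with recursion lead to context-free languages~$L$. For these, invariants of bounded degree can be computed~\cite{MS04}, but we know of no algorithm for the full closure.

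Ait El Manssour, Naraghi, Shirmohammadi, and Worrell~\cite{ANSW} settled the case of one-counter languages. Their proof, the only one we are aware of, has four stages. They use exterior algebra to construct factorization trees of bounded height over $M_d(\Q)$. They deduce that a word that moves the counter far enough has a factor that moves it in the same direction and whose matrix is \emph{stable}, that is, has the same rank as its square. By pumping such factors they reduce the problem to one in which the counter may become negative. Finally, they solve that problem with a four-track automaton, whose runs are scheduled in three phases so as to keep the counter bounded. The factorization trees have since found further uses~\cite{Finiteness26,Burnside26}.

\subsection{Main Results}
We give a new proof of the decidability theorem of~\cite{ANSW} that dispenses with factorization trees, stable matrices, and scheduling.

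A \emph{1-VASS} is a finite automaton in which every transition has a label in $\Sigma\cup\{\varepsilon\}$ and an integer weight. A run starts in an initial state with a counter at~$0$. Each transition adds its weight to the counter, which must stay nonnegative. A \emph{zero test} is a transition of weight $0$ that is enabled only when the counter is~$0$. The labels of the runs that end in an accepting state form the \emph{coverability language}. Requiring also that the final counter value be~$0$ gives the \emph{reachability language}.

\begin{theorem}[\cite{ANSW}]\label{thm:main}
There is an algorithm that, given a morphism $\varphi:\Sigma^*\to M_d(\Q)$ and a 1-VASS, possibly with zero tests, computes the Zariski closure of $\varphi(L)$ for $L$ the coverability language and for $L$ the reachability language.
\end{theorem}

The problems \textsc{Cover Closure} and \textsc{Reach Closure} of~\cite[Theorem~5]{ANSW} are the instances with one state and no zero tests. Besides textbook algebraic geometry, we use only the algorithm of~\cite{HOPW}. The proof in~\cite{ANSW} uses it too, and Theorem~\ref{thm:main} contains the closure problem for finitely generated monoids as the case in which all weights are zero.

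\subsection{Example}
The following variant of an example in~\cite[Section~2.2]{ANSW} shows that it is not enough to truncate the counter.

\begin{example}\label{ex:truncate}
Take a single state with loops $a,c$ of weight $+1$ and a loop $b$ of weight $-1$, and let
\[
\varphi(a)=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad
\varphi(b)=\begin{pmatrix}\frac12&0\\0&1\end{pmatrix},\qquad
\varphi(c)=N:=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
A word of the reachability language maps to the identity $I$ if it contains no $c$, and to $0$ if it contains at least two. If it contains exactly one $c$, read at counter value $j$, then it maps to $2^jN$. The closure is therefore $\{I\}\cup\Qbar N$, whereas any bound on the counter leaves only finitely many matrices.
\hfill$\blacktriangleleft$
\end{example}

\subsection{Discussion}
Several ingredients below come from~\cite{ANSW}. These are the passage to a stateless problem, the encoding of a multi-track automaton by block-diagonal matrices, and the idea of treating high runs by allowing the counter to be negative between its first and last visits to a threshold. In particular, our languages $H_k$ appear in~\cite[Section~6.1]{ANSW} for one fixed threshold. Our stopping test is a fixed-point check of the kind used there for invertible matrices. Descending chains of closed sets are also the classical way to show that a closed subsemigroup of an algebraic group is a group (see, e.g.,~\cite{DJK05}).

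What is new is the choice of the approximating languages $K_k$ and the proof that they become dense. The price of this proof is that the threshold $k$ is found by search, whereas~\cite{ANSW} has the explicit threshold $2^{d(d+3)}+1$. Neither approach gives an elementary running time, as none is known for the subroutine of~\cite{HOPW} (see~\cite[Section~8]{Finiteness26}). We do not revisit the separate undecidability result of~\cite{ANSW} for indexed languages.

\section{Summary and Overview}

\subsection{Stateless Setting}
Let $\Sigma$ be the disjoint union of $A$ and $B$. Write $|w|_A$ and $|w|_B$ for the numbers of letters of $w$ in $A$ and in $B$, and call $|w|_A-|w|_B$ the \emph{weight} of $w$. The \emph{height} of $w$ at position $i\in\{0,\dots,|w|\}$ is the weight of its prefix of length~$i$. Define
\begin{align*}
W&:=\{w\in\Sigma^*: w\text{ has weight }0\},\\
D&:=\{w\in W:\text{all heights of $w$ are nonnegative}\},\\
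D_k&:=\{w\in D:\text{all heights of $w$ are at most $k$}\}.
\end{align*}
Thus $D$ is the Dyck language with opening letters $A$ and closing letters $B$, and each $D_k$ is regular. The \textsc{Dyck Closure} problem asks for the Zariski closure of $\varphi(D)$, given $A$, $B$, and~$\varphi$. Routine automata constructions, given in Appendix~\ref{app:reduction}, yield:

\begin{restatable}{proposition}{propreduction}\label{prop:reduction}
The problems in Theorem~\ref{thm:main} reduce to \textsc{Dyck Closure}.
\end{restatable}

\subsection{Approximation by Three-Track Languages}
For $k\in\N$ let $U_k:=D_kA$ and $V_k:=BD_k$. We think of words of $U_k$ as steps up and of words of $V_k$ as steps down. Define
\[
K_k:=\bigcup_{y\in\Sigma^*}\ \bigcup_{n\in\N}\ U_k^{\,n+|y|_B}\;y\;V_k^{\,n+|y|_A}.
\]
The middle word $y$ is arbitrary. Each of its closing letters is paid for by a step up on the left, and each of its opening letters by a step down on the right. This puts $K_k$ inside $D$. It also means that a finite automaton can generate the three parts simultaneously, without counting. The core of the paper is the following statement, proved in Section~\ref{sec:density}.

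\begin{restatable}{proposition}{propdense}\label{prop:dense}
We have $K_k\subseteq D$ for all $k$. Moreover, for every morphism $\varphi:\Sigma^*\to M_d(\Q)$ there exists $k$ such that $\Zcl{\varphi(D)}=\Zcl{\varphi(D_k\cup K_k)}$.
\end{restatable}

In Example~\ref{ex:truncate} one can take $k=0$, since $K_0$ contains $\varepsilon$ and all the words $a^jcb^{j+1}$. In Section~\ref{sec:algorithm} we compute the right-hand side for each $k$ and recognize when equality holds. This gives the next proposition, which together with Proposition~\ref{prop:reduction} proves Theorem~\ref{thm:main}.

\begin{restatable}{proposition}{propalgorithm}\label{prop:algorithm}
There is an algorithm for \textsc{Dyck Closure}.
\end{restatable}

\section{Algebraic Geometry Background}
A subset of $\Qbar^{\,m}$ is \emph{closed} if it is the zero set of a family of polynomials, and $\Zcl{S}$ is the least closed set containing~$S$. We identify $M_d(\Qbar)$ with $\Qbar^{\,d^2}$ and represent a closed set by generators of its vanishing ideal. For the closure of a set of rational points, rational generators are obtained by expanding the coefficients in a $\Q$-basis of the number field they generate. The following facts are standard~\cite{CLO}.

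\begin{fact}\label{fact:basic}\leavevmode
\begin{enumerate}
\item[(a)] Every descending chain of closed sets is eventually constant (Hilbert's basis theorem).
\item[(b)] Closure commutes with finite unions. A polynomial map $f$ satisfies $f(\Zcl S)\subseteq\Zcl{f(S)}$, and hence $\Zcl{f(S)}=\Zcl{f(\Zcl S)}$.
\item[(c)] Inclusion of closed sets is decidable. Their finite unions, their preimages under polynomial maps, and the closures of their images under polynomial maps are computable.
\end{enumerate}
\end{fact}

Applying (b) to one argument at a time gives $f(\Zcl S\times\Zcl T)\subseteq\Zcl{f(S\times T)}$. In particular, the closure of a monoid of matrices is a monoid.

\begin{theorem}[\cite{HOPW}]\label{thm:hopw}
Given a finite set $S\subseteq M_d(\Q)$, or more generally a closed set $S\subseteq M_d(\Qbar)$, one can compute the Zariski closure of the monoid generated by~$S$.
\end{theorem}

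We need infinite $S$ only to handle zero tests. Control states are absorbed by the following standard device.

\begin{lemma}\label{lem:regular}
Given a regular language $R\subseteq\Sigma^*$ and a morphism $\varphi:\Sigma^*\to M_d(\Q)$, one can compute a morphism $\psi$ from $\Sigma^*$ to rational matrices such that, for every $L\subseteq\Sigma^*$, the set $\Zcl{\varphi(L\cap R)}$ is computable from $\Zcl{\psi(L)}$. In particular, $\Zcl{\varphi(R)}$ is computable.
\end{lemma}

\begin{proof}
Let $\tau(w)$ be the $0/1$ transition matrix of $w$ in a complete deterministic automaton for~$R$. Then $\tau$ is a morphism, and $R=\tau^{-1}(F)$ for a computable finite set $F$ of $0/1$ matrices. Put $\psi(w):=\diag(\varphi(w),\tau(w))$. Since $\tau$ takes finitely many values $T$, we have
\[
\Zcl{\psi(L)}=\bigcup_{T}\ \bigl\{\diag(X,T):X\in\Zcl{\varphi(L\cap\tau^{-1}(T))}\bigr\}.
\]
Hence $\Zcl{\varphi(L\cap R)}=\bigcup_{T\in F}\{X:\diag(X,T)\in\Zcl{\psi(L)}\}$. For the last assertion, take $L=\Sigma^*$ and apply Theorem~\ref{thm:hopw} to $\psi(\Sigma)$.
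\end{proof}

\section{Density by Descending Chains}\label{sec:density}
Fix $\varphi$ and write $[L]:=\Zcl{\varphi(L)}$. For all languages $L,L',U,V$ we have
\begin{equation}\label{eq:context}
[L]\subseteq[L']\quad\Longrightarrow\quad[ULV]\subseteq[UL'V],
\end{equation}
by Fact~\ref{fact:basic}(b) applied to the maps $X\mapsto\varphi(u)X\varphi(v)$ with $u\in U$ and $v\in V$.

\propdense*

\begin{proof}
Consider a word $xyz$ with $x\in U_k^{n+|y|_B}$ and $z\in V_k^{n+|y|_A}$. Its height is nonnegative along $x$ and equals $n+|y|_B$ at the end of~$x$. It therefore stays nonnegative along $y$, at the end of which it equals $n+|y|_A$. Each factor from $V_k$ then lowers the height by one, never going below its final value. Thus $xyz\in D$, and so $K_k\subseteq D$.

For the second assertion, let $H_k$ be the set of words in $W$ that attain height $k$ and have no negative height before their first, or after their last, position of height~$k$. Heights change in steps of one, so
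\[
W=H_0\supseteq H_1\supseteq H_2\supseteq\cdots
\qquad\text{and}\qquad
D\subseteq D_k\cup H_{k+1}\quad\text{for all }k.
\]
It suffices to find $k$ with $[H_{k+1}]\subseteq[K_k]$. We do so in three steps.

\begin{claim}\label{clm:peel}
For every $k$ we have $H_{k+1}\subseteq U_kH_kV_k$.
\end{claim}
\begin{proofclaim}
Let $w\in H_{k+1}$, and let $s\le t$ be its first and last positions of height $k+1$. Before $s$ and after $t$, all heights lie in $\{0,\dots,k\}$. Cut $w$ at the last position of height $0$ before $s$ and at the first position of height $0$ after~$t$. This gives
\[
w=u\cdot a\,w'\,b\cdot v\qquad\text{with } u,v\in D_k,\ a\in A,\ b\in B,\ w'\in W.
\]
The heights of $w'$ are the corresponding heights of $w$ lowered by one. So $w'$ has height $k$ for the first time at $s$ and for the last time at~$t$. By the choice of the cuts, it has no negative height before $s$ or after~$t$. Hence $w'\in H_k$.
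\end{proofclaim}

\begin{claim}\label{clm:first}
There exists $k$ such that $[H_{k+1}]\subseteq[U_k^nWV_k^n]$ for every $n$.
\end{claim}
\begin{proofclaim}
The closed sets $[H_0]\supseteq[H_1]\supseteq\cdots$ form a descending chain, so $[H_k]=[H_{k+1}]$ for some~$k$. For this $k$, Claim~\ref{clm:peel} gives $[H_k]\subseteq[U_kH_kV_k]$. Repeated use of~\eqref{eq:context} yields
\[
[H_{k+1}]=[H_k]\subseteq[U_kH_kV_k]\subseteq[U_k^2H_kV_k^2]\subseteq\cdots\subseteq[U_k^nH_kV_k^n],
\]
and $H_k\subseteq W$.
\end{proofclaim}

\begin{claim}\label{clm:second}
For every $k$ there exists $n$ such that $[U_k^nWV_k^n]\subseteq[K_k]$.
\end{claim}
\begin{proofclaim}
The closed sets
\[
P_m:=\Zcl{\{(\varphi(x),\varphi(z)):x\in U_k^j,\ z\in V_k^j\text{ for some }j\ge m\}}\ \subseteq\ M_d(\Qbar)\times M_d(\Qbar)
\]
form a descending chain. Hence there exists $n$ such that $P_n\subseteq P_m$ for all~$m$.

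Let $y\in W$ and put $m:=|y|_A=|y|_B$. By the definition of $K_k$, we have $U_k^j\,y\,V_k^j\subseteq K_k$ for all $j\ge m$. The polynomial map $(X,Z)\mapsto X\varphi(y)Z$ therefore sends $P_m$ into $[K_k]$. It thus sends $P_n$ into $[K_k]$, and in particular $\varphi(U_k^n\,y\,V_k^n)\subseteq[K_k]$. Since $n$ does not depend on $y$, the claim follows.
\end{proofclaim}

Take $k$ from Claim~\ref{clm:first}, and then $n$ from Claim~\ref{clm:second}. We obtain
\[
[D]\subseteq[D_k]\cup[H_{k+1}]\subseteq[D_k]\cup[U_k^nWV_k^n]\subseteq[D_k]\cup[K_k]\subseteq[D].\qedhere
\]
\end{proof}

\section{Algorithm for Dyck Closure}\label{sec:algorithm}

\propalgorithm*

\begin{proof}
Let $C_k:=[D_k\cup K_k]$. The algorithm computes $C_0,C_1,\dots$ and returns the first $C_k$ such that
\begin{equation}\label{eq:test}
\varphi(a)\,C_k\,\varphi(b)\,C_k\subseteq C_k\qquad\text{for all }a\in A,\ b\in B.
\end{equation}
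This condition is decidable by Fact~\ref{fact:basic}(c). By Proposition~\ref{prop:dense}, we have $C_k\subseteq[D]$ for all $k$, with equality for some~$k$. The next two claims therefore show that the algorithm is effective, terminates, and returns~$[D]$.

\begin{claim}
The set $C_k$ is computable from $k$ and $\varphi$.
\end{claim}
\begin{proofclaim}
As $D_k$ is regular, Lemma~\ref{lem:regular} computes $[D_k]$. To compute $[K_k]$, take three disjoint copies $\Sigma^{(1)},\Sigma^{(2)},\Sigma^{(3)}$ of $\Sigma$, and write $L^{(i)}$ for the copy of a language $L$ over $\Sigma^{(i)}$. A word over the union of these alphabets has three \emph{tracks} $x,y,z\in\Sigma^*$, namely its projections to the three copies. Sending the word to $\diag(\varphi(x),\varphi(y),\varphi(z))$ defines a morphism $\chi$ into $M_{3d}(\Q)$. Consider the regular language
\[
R_k:=\bigl(\,U_k^{(1)}B^{(2)}\ \cup\ A^{(2)}V_k^{(3)}\ \cup\ U_k^{(1)}V_k^{(3)}\,\bigr)^*.
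\]
The tracks of its words are exactly the triples $(x,y,z)$ with $y\in\Sigma^*$, $x\in U_k^{n+|y|_B}$, and $z\in V_k^{n+|y|_A}$ for some $n$, where $n$ counts the factors of the third kind. Thus $\varphi(K_k)=\pi(\chi(R_k))$, where the polynomial map $\pi$ multiplies the three diagonal blocks in order. Lemma~\ref{lem:regular} computes $\Zcl{\chi(R_k)}$, and $[K_k]$ is the closure of the image of this set under~$\pi$.
\end{proofclaim}

\begin{claim}
Condition~\eqref{eq:test} holds if and only if $C_k=[D]$.
\end{claim}
\begin{proofclaim}
Since $aDbD\subseteq D$ for $a\in A$ and $b\in B$, continuity gives $\varphi(a)\,[D]\,\varphi(b)\,[D]\subseteq[D]$. So~\eqref{eq:test} holds if $C_k=[D]$. Conversely, assume~\eqref{eq:test}. We have $\varphi(\varepsilon)\in C_k$, and every nonempty word of $D$ has the form $aubv$ with $a\in A$, $b\in B$, and $u,v\in D$. Induction on length gives $\varphi(D)\subseteq C_k$, whence $C_k=[D]$.
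\end{proofclaim}

This completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Finiteness26}
R.~Ait El Manssour, R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell.
Revisiting finiteness of matrix monoids.
In \emph{ICALP 2026}, LIPIcs 374, 158:1--158:17. Section numbers refer to arXiv:2611.26143.

\bibitem{ANSW}
R.~Ait El Manssour, M.~Naraghi, M.~Shirmohammadi, and J.~Worrell.
Algebraic closure of matrix sets recognized by 1-VASS.
arXiv:2507.09373, 2025.

\bibitem{CLO}
D.~Cox, J.~Little, and D.~O'Shea.
\emph{Ideals, Varieties, and Algorithms}.
Springer, 4th edition, 2015.

\bibitem{DJK05}
H.~Derksen, E.~Jeandel, and P.~Koiran.
Quantum automata and algebraic groups.
\emph{Journal of Symbolic Computation}, 39(3--4):357--371, 2005.

\bibitem{Burnside26}
R.~Guttenberg, N.~Lhote, M.~Shirmohammadi, and J.~Worrell.
Burnside problems for matrix semigroup quotients with applications to border complexity.
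arXiv:2611.26102, 2026.

\bibitem{HOPW}
E.~Hrushovski, J.~Ouaknine, A.~Pouly, and J.~Worrell.
On strongest algebraic program invariants.
\emph{Journal of the ACM}, 70(5), Article~29, 2023.
Conference version: Polynomial invariants for affine programs, \emph{LICS 2018}, 530--539, arXiv:1802.01810.

\bibitem{MS04}
M.~M\"uller-Olm and H.~Seidl.
Precise interprocedural analysis through linear algebra.
In \emph{POPL 2004}, 330--341.

\bibitem{Paterson70}
M.~S.~Paterson.
Unsolvability in $3\times3$ matrices.
\emph{Studies in Applied Mathematics}, 49(1):105--107, 1970.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:reduction}}\label{app:reduction}

\propreduction*

\begin{proof}
First, every coverability language is a reachability language. Add a new state, make it the only accepting state, connect the old accepting states to it by $\varepsilon$-transitions of weight~$0$, and give it an $\varepsilon$-loop of weight~$-1$. So let $L$ be a reachability language.

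Next, subdivide the transitions other than zero tests. A transition of weight $n\neq0$ becomes a path of $|n|$ transitions of weight $n/|n|$. A transition of weight $0$ becomes a path with weights $+1,-1$. The first transition of each path keeps the label, and the others are labeled~$\varepsilon$. This does not change~$L$.

Now take the set of transitions as a new alphabet. It is the disjoint union of the increments~$A$, the decrements~$B$, and the zero tests~$E$. Let $R$ be the regular language of paths from an initial to an accepting state, and let $\varphi'$ send each transition to the image of its label under~$\varphi$. A path is a run ending with counter value $0$ exactly when it consists of words of $D$ separated by zero tests. Therefore
\[
\varphi(L)=\varphi'\bigl((D\cup E)^*\cap R\bigr).
\]
By Lemma~\ref{lem:regular}, it suffices to compute $\Zcl{\psi((D\cup E)^*)}$ for a given morphism~$\psi$. If there are no zero tests, then $(D\cup E)^*=D$ and this is an instance of \textsc{Dyck Closure}. In general, since the closure of a monoid is a monoid, the required set is the closure of the monoid generated by the closed set $\Zcl{\psi(D)}\cup\psi(E)$. We compute $\Zcl{\psi(D)}$ by \textsc{Dyck Closure} and then apply Theorem~\ref{thm:hopw}.
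\end{proof}

\end{document}
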